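\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\MM{\mathcal M}
\def\mm{\mathfrak m}
\def\nn{\mathfrak n}
\def\pp{\mathfrak p}

\begin{document}

\title[Hilbert polynomials of bigraded algebras]{Theorems of Gotzmann and Macaulay type\\ for non-standard bigraded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13D40, 13D45, 13H15}
\keywords{bigraded algebra, Hilbert polynomial, Gotzmann number, mixed multiplicity}

\begin{abstract}
Hoang and Trung showed that the Hilbert function of an algebra generated in bidegrees $(1,0),(d_1,1),\ldots,(d_r,1)$, with all $d_j\le d$, agrees with a polynomial $P(u,v)$ for $u\ge dv+u_0$ and $v\ge v_0$. We give values of $u_0,v_0$ that depend only on $P$ and $d$ once torsion is removed. They are optimal for the vanishing of local cohomology for every $P$, and for the Hilbert function whenever the constant term of $P$ is large. We also characterize the polynomials that occur by explicit inequalities, and prove that no such characterization exists if $d$ is fixed.
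\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be a field and $d\ge0$ an integer. We say that a bigraded $k$-algebra $R$ has {\it type $d$} if it is generated by finitely many elements $x_i$ of bidegree $(1,0)$ and $y_j$ of bidegree $(d_j,1)$, where $0\le d_j\le d$. Type $0$ means standard bigraded. The Rees algebra of a homogeneous ideal generated in degrees at most $d$ has type $d$. Put $H_R(u,v)=\dim_kR_{(u,v)}$.

Sharpening a result of P.~Roberts [Ro], Hoang and Trung [HT, Theorem 1.1] proved that there are integers $u_0,v_0$ and a polynomial $P_R$ such that
$$H_R(u,v)=P_R(u,v)\quad\text{for } u\ge dv+u_0,\ v\ge v_0 .$$
They computed the total degree of $P_R$ and its degree in $u$. They also showed that its normalized leading coefficients, the mixed multiplicities, are integers, of which the last non-zero one is positive. Their $u_0,v_0$ are read off from a free resolution of $R$. This leaves two questions: how large must $u_0,v_0$ be, and which polynomials occur? For one grading the answers are the theorems of Gotzmann and Macaulay.

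Several later results bear on these questions. Bagheri and Lamei [BL] and Das, Roy and Trivedi [DRT] described the Hilbert function in the cones below $u=dv$, and T.~N.~Trung [Tr] proved that the regularity index of the powers of an ideal is eventually linear. The constants in these results depend on the algebra. The closest result on the first question is due to Maclagan and Smith [MS]. They bound the regularity of a saturated ideal in the Cox ring of a given smooth projective toric variety in terms of its Hilbert polynomial. Their bound is governed by one integer $m$, the maximal length of certain Stanley filtrations. For a product of two projective spaces it is the point $(m-1,m-1)$. Ablett [Ab] proved a persistence theorem in the same setting. On the second question, Hilbert functions of standard bigraded algebras were studied through bilex ideals by Aramova, Crona and De Negri [ACD], Crona [Cr] and Favacchio [Fa]. Hilbert series of modules over standard multigraded polynomial rings were characterized by Katth\"an, Moyano-Fern\'andez and Uliczka [KMU].

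Let $R_{++}$ be the ideal generated by the products $x_iy_j$, and let $\Gamma(R)=0:(R_{++})^\infty$. We call $R$ {\it torsion-free} if $\Gamma(R)=0$. This holds for the Rees algebra of any proper ideal that contains a non-zerodivisor. We attach to $P$ and $d$ a finite set of combinatorial objects, called staircases, and define $u_0,v_0$ from them. We prove that
$$H_R(u,v)=P(u,v)+\dim_k\Gamma(R)_{(u,v)}\quad\text{for } u\ge dv+u_0,\ v\ge v_0$$
for {\it every} algebra $R$ of type $d$ with $P_R=P$, whatever its number of generators (Theorem \ref{range}). For every $P$, this is the largest range of this shape in which the relevant local cohomology of all such torsion-free algebras vanishes. If the constant term of $P$ is large compared with the other coefficients, it is also the largest such range for the displayed equality (Theorem \ref{optimal}). The last statement fails for some $P$, because cohomology groups can cancel (Example \ref{cancel}). We do not determine the best range for the Hilbert function in these exceptional cases.

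We then answer the second question. A polynomial is the Hilbert polynomial of an algebra of some type if and only if it has the form
$$P(u,v)=\sum_{i=0}^{\delta}\binom{u-c_iv+i}{i}q_i(v),$$
where $c_i\in\NN$ and each $q_i$ is the Hilbert polynomial of a standard graded algebra. This is equivalent to an explicit finite list of inequalities on the coefficients of $P$ (Theorem \ref{macaulay}). It follows that Hoang and Trung's conditions on the mixed multiplicities are the only ones (Corollary \ref{mixed}). One would like such a list for each fixed $d$. We prove that none exists, already in degree two (Theorem \ref{nonsemi}). For fixed $d$ the criterion is instead the existence of a staircase. That criterion is essentially the bilex theorem of [ACD] read at the level of polynomials, and we claim no novelty for the idea behind it.

Sections 1 and 2 treat the range and its optimality. Section 3 characterizes the Hilbert polynomials, and Section 4 deals with a fixed type.

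\section{Range of Hilbert polynomial}

We order polynomials in one variable by their values at large integers. Let $\MM$ be the set of Hilbert polynomials of standard graded $k$-algebras, including $0$. By Macaulay's theorem, the non-zero elements of $\MM$ are the polynomials
$$p(t)=\sum_{i=1}^{g}\binom{t+a_i-i+1}{a_i},\qquad a_1\ge\cdots\ge a_g\ge0,$$
and this expansion is unique (see [BH, Sections 4.2, 4.3]). We call $a_i$ the {\it index} of the $i$th term. The number $g(p)=g$ is the Gotzmann number. We put
$$a(p)=a_g,\qquad \tau(p)=\max\{0,\,g-a_g-1\},\qquad \tau(0)=0.$$

A {\it staircase} of $Q\in\QQ[u,v]$ is a sequence $(p_1,q_1),\ldots,(p_l,q_l)$ in $\MM\times\MM$ such that
$$0=p_0<p_1<\cdots<p_l,\qquad q_1>\cdots>q_l>q_{l+1}=0,$$
and
\begin{equation}\label{stair}
Q(u,v)=\sum_{j=1}^l\big(p_j-p_{j-1}\big)(u)\,q_j(v)=\sum_{j=1}^l p_j(u)\,\big(q_j-q_{j+1}\big)(v).
\end{equation}
The notion is symmetric in $u$ and $v$. The zero polynomial has only the empty staircase.

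We write $\mm$ for the ideal generated by the elements of bidegree $(1,0)$, and $R_v$ for the graded $R_0$-module $\oplus_uR_{(u,v)}$.

\begin{Theorem}\label{range}
Let $d\ge0$ and $0\ne P\in\QQ[u,v]$, and set $Q(u,v)=P(u+dv,v)$.

{\rm(a)} $P$ is the Hilbert polynomial of an algebra of type $d$ if and only if $Q$ has a staircase. There are only finitely many staircases of $Q$.

{\rm(b)} Let $u_0$ be the maximum of the numbers $\tau(p_j)$ and $v_0$ the maximum of the numbers $\tau(q_j)$, taken over all staircases of $Q$. Let $R$ be any algebra of type $d$ with $P_R=P$. For $u\ge dv+u_0$ and $v\ge v_0$ we have
$$H_R(u,v)=P(u,v)+\dim_k\Gamma(R)_{(u,v)}.$$
If $R$ is torsion-free, then also $H^i_\mm(R_v)_u=0$ for all $i$ in this range.
\end{Theorem}

We use the following known facts about the standard graded ring $A=k[X_1,\ldots,X_n]$. Suppose that $p$ is the Hilbert polynomial of a quotient of $A$, which holds for every $p\in\MM$ with $\deg p\le n-2$. Then there is a unique saturated lexsegment ideal $L(p)$ such that $A/L(p)$ has Hilbert polynomial $p$. For (L1) and (L2) see [RS] and [MS, Section 5].

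\begin{itemize}
\item[(L1)] If $p\le p'$, then $L(p)\supseteq L(p')$. No minimal generator of $L(p)$ involves $X_n$. If $L(p)\ne0,A$, the largest degree of a minimal generator is $g(p)$.
\item[(L2)] $A/L(p)$ has a filtration with the factors $k[X_{n-a_i},\ldots,X_n](1-i)$, $i=1,\ldots,g(p)$.
\item[(L3)] For each homogeneous ideal $J$ there is a lexsegment ideal $J^{\rm lex}$ with the same Hilbert function (Macaulay), and $\dim_k H^i_\mm(A/J)_t\le\dim_k H^i_\mm(A/J^{\rm lex})_t$ for all $i,t$ (Sbarra [Sb]).
\item[(L4)] A saturated ideal whose quotient has Hilbert polynomial $p\neq0$ is generated in degrees at most $g(p)$ (Gotzmann [Go]).
\end{itemize}

\begin{Lemma}\label{single}
Let $A/J$ have Hilbert polynomial $p$.

{\rm(a)} $H_{A/J}(t)\ge p(t)$ for $t\ge\tau(p)$.

{\rm(b)} If $J$ is saturated and $t\ge\tau(p)$, then $H^i_\mm(A/J)_t=0$ for all $i$, and $H_{A/J}(t)=p(t)$.

{\rm(c)} If $J=L(p)$ and $t=\tau(p)-1\ge0$, then $H_{A/J}(t)-p(t)=(-1)^{a(p)+1}$.
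\end{Lemma}

\begin{proof}
The case $p=0$ is trivial. The $i$th factor in (L2) has only one non-zero local cohomology module, namely $H^{a_i+1}_\mm$. It vanishes in degrees $t\ge i-a_i-1$ and has dimension one in degree $i-a_i-2$. The numbers $i-a_i$ increase strictly. The difference between Hilbert function and Hilbert polynomial is the alternating sum of the dimensions of local cohomology. This gives (c), and also (b) for $J=L(p)$.

In general, $L(p)$ is the saturation of $J^{\rm lex}$. Hence $H_{A/J}\ge H_{A/L(p)}$, which gives (a). Moreover, $A/J^{\rm lex}$ and $A/L(p)$ have the same $H^i_\mm$ for $i\ge1$, so (b) follows from (L3).
\end{proof}

The next lemma is a standard device for reducing to type $0$.

\begin{Lemma}\label{reduction}
Let $R$ have type $d$, and put $C_{(u,v)}=R_{(u+dv,v)}$ for $(u,v)\in\NN^2$. Then $C$ is a standard bigraded algebra, and $\Gamma(C)_{(u,v)}=\Gamma(R)_{(u+dv,v)}$. Every standard bigraded algebra arises in this way from an algebra of type $d$ with the same underlying ring.
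\end{Lemma}

\begin{proof}
A monomial of bidegree $(u+dv,v)$ with the factors $y_{j_1},\ldots,y_{j_v}$ has $u+\sum_i(d-d_{j_i})$ factors of bidegree $(1,0)$. So it is a product of $u$ elements of $C_{(1,0)}$ and $v$ elements of $C_{(0,1)}$. The ideal $C_{++}$ is generated by $R_{(d+1,1)}$, which lies in $R_{++}$ and contains all $x_i^{d+1-d_j}y_j$. Thus $C_{++}R$ and $R_{++}$ have the same radical, which proves the formula for $\Gamma(C)$. For the last statement, give $C_{(u,v)}$ the bidegree $(u+dv,v)$.
\end{proof}

Let $B=k[Y_1,\ldots,Y_r]$ and $S=A\otimes_kB$, with the standard bigrading. A monomial ideal $J\subseteq S$ decomposes as $J=\oplus_mJ_m\,m$, where $m$ runs over the monomials of $B$ and $J_m=(J:m)\cap A$. Only finitely many different ideals $J_m$ occur, because $J_m$ is determined by the set of minimal generators of $J$ whose $Y$-part divides $m$.

Let $p_m$ be the Hilbert polynomial of $A/J_m$. Let $\pi_1<\cdots<\pi_e$ be the non-zero values of $p_m$, and set $\pi_0=0$. Put
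$$h_j(v)=\#\{m:\ \deg m=v,\ p_m\ge\pi_j\}.$$
If $m$ divides $m'$, then $p_m\ge p_{m'}$. Therefore $h_j$ is the Hilbert function of a monomial quotient of $B$. Let $\kappa_j\in\MM$ be its Hilbert polynomial, and set $h_{e+1}=\kappa_{e+1}=0$.

\begin{Lemma}\label{monomial}
For $u\gg0$ and all $v\ge0$,
\begin{equation}\label{layers}
H_{S/J}(u,v)=\sum_{j=1}^e(\pi_j-\pi_{j-1})(u)\,h_j(v).
\end{equation}
The pairs $(\pi_j,\kappa_j)$ with $\kappa_j\ne\kappa_{j+1}$ form a staircase $\Sigma(J)$ of $P_{S/J}$, in which every non-zero $\kappa_j$ occurs.
\end{Lemma}

\begin{proof}
We have $(S/J)_v=\oplus_{\deg m=v}A/J_m$, and exactly $h_j(v)-h_{j+1}(v)$ summands have Hilbert polynomial $\pi_j$. This gives (\ref{layers}). Hence $P_{S/J}=\sum_j\pi_j(u)(\kappa_j-\kappa_{j+1})(v)$ with $\kappa_1\ge\cdots\ge\kappa_e\ge0$. It remains to delete the zero terms.
\end{proof}

Conversely, let $\Sigma=(p_j,q_j)_{j}$ be a staircase of $Q\ne0$. Take $n,r$ large, and let $L'(q_j)\subset B$ be the saturated lexsegment ideal of $q_j$. Define
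$$J_\Sigma=\bigcap_{j=1}^l\big(L(p_j)S+L'(q_j)S\big),\qquad T_\Sigma=S/J_\Sigma .$$

\begin{Lemma}\label{model}
$T_\Sigma$ is torsion-free with Hilbert polynomial $Q$. For $v\gg0$,
\begin{equation}\label{split}
(T_\Sigma)_v\cong\bigoplus_{j=1}^l\big(A/L(p_j)\big)^{q_j(v)-q_{j+1}(v)} .
\end{equation}
All $p_j$ and $q_j$ have Gotzmann number at most $\gamma:=g(Q(t,t))$. In particular, $Q$ has only finitely many staircases.
\end{Lemma}

\begin{proof}
Put $J=J_\Sigma$. By (L1), $X_nY_r$ is a non-zerodivisor on $T_\Sigma$, so $T_\Sigma$ is torsion-free. Also by (L1), $J_m=L(p_j)$ if $m\in L'(q_{j+1})\setminus L'(q_j)$, and $J_m=A$ if $m\in L'(q_1)$. This gives (\ref{split}) and the Hilbert polynomial.

The diagonal subalgebra $\oplus_t(T_\Sigma)_{(t,t)}$ is standard graded of positive depth, with Hilbert polynomial $Q(t,t)$. By (L4), for $t\ge\gamma$ every monomial of $J_{(t,t)}$ is divisible by a monomial of $J_{(\gamma,\gamma)}$. Choose $m$ with $J_m=L(p_j)$, and a minimal generator $w$ of $L(p_j)$ of degree $g(p_j)$. For suitable $b,c$, the monomial $wX_n^b\,mY_r^c$ lies in $J_{(t,t)}$ with $t\ge\gamma$. So it is divisible by some $w'm'\in J_{(\gamma,\gamma)}$, where $w'\in A$ and $m'\in B$. Then $w'\in J_{mY_r^c}=L(p_j)$, and $w'$ divides $wX_n^b$. As $w$ is a minimal generator and $X_n$ is a non-zerodivisor modulo $L(p_j)$, it follows that $w$ divides $w'$. Hence $g(p_j)\le\gamma$. By symmetry, $g(q_j)\le\gamma$.

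Finally, (\ref{stair}) shows that $\deg p_l=\deg_uQ$ and $\deg q_1=\deg_vQ$. Only finitely many elements of $\MM$ have bounded degree and bounded Gotzmann number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Let $C$ be the algebra of Lemma \ref{reduction}. The module $C_v$ is a shift of the part of $R_v$ in degrees $\ge dv$, so $H^i_\mm(C_v)_u=H^i_\mm(R_v)_{u+dv}$ for $u\ge0$. Hence we may assume $d=0$ and $P=Q$. Passing to an initial ideal preserves the Hilbert function, so (a) follows from Lemmas \ref{monomial} and \ref{model}.

For (b), note that $\Gamma(R)_{(u,v)}=0$ when $u$ and $v$ are both large. So we may replace $R$ by $R/\Gamma(R)$ and assume that $R=S/I$ is torsion-free. We may also assume that $k$ is infinite. No associated prime of $R$ contains $\mm$, so after a change of coordinates $X_n$ is a non-zerodivisor on $R$. Let $J$ be the initial ideal of $I$ for the reverse lexicographic order with $X_n$ as the last variable. Then $X_n$ is a non-zerodivisor on $S/J$ [E, Proposition 15.12]. Therefore every $J_m$ is saturated. We use the notation of Lemma \ref{monomial} and write $\Sigma(J)=(p_j,q_j)_j$.

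\smallskip
{\it Step 1. The conclusion holds for $u\ge u_0$ and any $v$ such that $h_j(v)=\kappa_j(v)$ for all $j$. In particular, it holds for $u\ge u_0$ and $v\gg0$.}

For such $v$, no monomial $m$ of degree $v$ has $p_m=\pi_j$ with $\kappa_j=\kappa_{j+1}$. If $p_m=0$, then $J_m=A$. Thus:
\begin{itemize}
\item[$(*)$] $(S/J)_v$ is a direct sum of quotients of $A$ by proper saturated ideals. For each $j$, exactly $q_j(v)-q_{j+1}(v)$ of them have Hilbert polynomial $p_j$, and there are no others.
\end{itemize}
Since $\tau(p_j)\le u_0$, Lemma \ref{single}(b) gives $H_R(u,v)=Q(u,v)$ and $H^i_\mm((S/J)_v)_u=0$ for $u\ge u_0$. The $A$-module $(S/J)_v$ is a Gr\"obner degeneration of $R_v$. The dimensions of the graded components of local cohomology can only increase under such a degeneration (see [Sb]). Hence $H^i_\mm(R_v)_u=0$ as well.

\smallskip
{\it Step 2. We have $h_j(v)=\kappa_j(v)$ for all $j$ and all $v\ge v_0$.}

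Apply Step 1 with the two gradings interchanged, using a second initial ideal. It shows that $H_R(u,v)=Q(u,v)$ for $v\ge v_0$ and $u\gg0$. Comparing with (\ref{layers}) we get
$$\sum_{j=1}^e(\pi_j-\pi_{j-1})(u)\,\big(h_j(v)-\kappa_j(v)\big)=0\quad\text{for } v\ge v_0,\ u\gg0 .$$
Each $\kappa_j$ is zero or occurs in $\Sigma(J)$, so $\tau(\kappa_j)\le v_0$. By Lemma \ref{single}(a), $h_j(v)-\kappa_j(v)\ge0$. Since $(\pi_j-\pi_{j-1})(u)>0$ for $u\gg0$, all these differences vanish. Together with Step 1, this proves (b).
\end{proof}

\noindent{\it Remark.} By Lemma \ref{model}, $u_0$ and $v_0$ can be found by a finite search. Both are smaller than the Gotzmann number of $P((d+1)t,t)$.

\section{Optimality of the range}

In this section we show that neither $u_0$ nor $v_0$ can be lowered. By Lemma \ref{reduction}, the range $u\ge dv+u_1$, $v\ge v_1$ for $P$ corresponds to the range $u\ge u_1$, $v\ge v_1$ for $Q$. So it is enough to consider standard bigraded algebras. Let $\nn$ be the ideal generated by the elements of bidegree $(0,1)$. By Theorem \ref{range} and symmetry, a torsion-free $R$ with $P_R=Q$ satisfies
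\begin{equation}\label{vanish}
H^i_\mm(R)_{(u,v)}=H^i_\nn(R)_{(u,v)}=0\quad\text{for all } i
\end{equation}
whenever $u\ge u_0(Q)$ and $v\ge v_0(Q)$.

\begin{Theorem}\label{optimal}
Let $Q\ne0$ be the Hilbert polynomial of a standard bigraded algebra, and let $u_1,v_1\in\NN$.

{\rm(a)} Suppose that {\rm(\ref{vanish})} holds for $u\ge u_1$, $v\ge v_1$ and every torsion-free $R$ with $P_R=Q$. Then $u_1\ge u_0(Q)$ and $v_1\ge v_0(Q)$.

{\rm(b)} There is $c_0$, depending only on $Q$, such that the following holds for every integer $c\ge c_0$. Suppose that $H_R(u,v)=Q(u,v)+c$ for $u\ge u_1$, $v\ge v_1$ and every torsion-free $R$ with $P_R=Q+c$. Then $u_1\ge u_0(Q+c)$ and $v_1\ge v_0(Q+c)$.
\end{Theorem}

Let $\nabla f(u)=f(u)-f(u-1)$. On polynomials in $u,v$ we let $\nabla$ act on $u$.

\begin{Lemma}\label{difference}
If $(p_j,q_j)_j$ is a staircase of $Q$, then the pairs $(\nabla p_j,q_j)$ with $\nabla p_j\ne\nabla p_{j-1}$ form a staircase of $\nabla Q$. Every non-zero $\nabla p_j$ occurs in it. If $a(p_j)\ge1$, then $g(\nabla p_j)=g(p_j)$.
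\end{Lemma}

\begin{proof}
The operator $\nabla$ deletes the terms of index $0$ and lowers all other indices by one. So it maps $\MM$ to $\MM$, and the last claim holds. It also preserves weak inequalities. Now apply $\nabla$ to the first sum in (\ref{stair}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
By symmetry it suffices to treat $u_1$.

(a) Assume $u_0=u_0(Q)>0$, and choose a staircase $\Sigma$ in which $\tau(p_j)=u_0$ for some $j$. By Lemma \ref{single}(c), some local cohomology module of $A/L(p_j)$ is non-zero in degree $u_0-1$. By (\ref{split}), the same holds for $(T_\Sigma)_v$ for all large $v$. Hence $u_1\ge u_0$.

For later use we note that (\ref{split}) and Lemma \ref{single} give, for $v\gg0$,
\begin{equation}\label{sign}
(H_{T_\Sigma}-Q)(u_0-1,v)=\sum_{j:\ \tau(p_j)=u_0}(-1)^{a(p_j)+1}\big(q_j(v)-q_{j+1}(v)\big).
\end{equation}

(b) Let $\gamma\ge0$ bound the Gotzmann numbers in all staircases of $\nabla Q$, and let $c>\gamma$. Take a staircase of $Q$. If $q_l=1$, replace $p_l$ by $p_l+c$. Otherwise append the pair $(p_l+c,1)$. The result is a staircase of $Q+c$, so
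$$u_0(Q+c)\ge\tau(p_l+c)=g(p_l)+c-1\ge c .$$
Now let $p_j$ occur in any staircase of $Q+c$, with $a(p_j)\ge1$. Since $\nabla(Q+c)=\nabla Q$, Lemma \ref{difference} gives $\tau(p_j)\le g(p_j)\le\gamma<c$. Thus every $p_j$ with $\tau(p_j)=u_0(Q+c)$ has $a(p_j)=0$. For $Q+c$, the sum (\ref{sign}) is therefore negative for all large $v$. Hence $u_1\ge u_0(Q+c)$.
\end{proof}

We put
$$\ell_b(t)=\sum_{i=1}^b(t+2-i)=b(t+1)-\binom b2 .$$
The elements of $\MM$ of degree at most one are the polynomials $\ell_b+c$ with $b,c\in\NN$.

\begin{Example}
Let $Q=3u+1$. The only ways to write $Q$ as a sum of non-zero elements of $\MM$ are $3u+1$ itself and $(3u)+(1)$. So there are two staircases. One consists of the pair $(3u+1,1)$, and the other of the pairs $(1,2),(3u,1)$. Hence $(u_0,v_0)=(3,1)$. By (\ref{sign}) and its analogue for $v$, both values are optimal for the Hilbert function. A bound that treats the two variables alike cannot do better than $(3,3)$.
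\end{Example}

The following example shows that the signs in (\ref{sign}) can cancel, so Theorem \ref{optimal}(b) does not hold for all Hilbert polynomials.

\begin{Example}\label{cancel}
Let $\Lambda_a=\binom{u+a}a$ and $F_a=\sum_{i=0}^{a+1}\binom{u+a-i}a$. Then $\tau(\Lambda_a)=0$, $\tau(F_a)=1$ and $F_a(0)=1+(-1)^a$. Put $N=66$, and let $p^{(1)},\ldots,p^{(3N+4)}$ be the sequence
$$F_{15},\ \underbrace{\Lambda_{12},\ldots,\Lambda_{12}}_N,\ F_{10},\ \underbrace{\Lambda_8,\ldots,\Lambda_8}_N,\ F_6,\ \underbrace{\Lambda_3,\ldots,\Lambda_3}_N,\ F_1 .$$
The polynomial $Q=\sum_ip^{(i)}(u)(v+2-i)$ has an evident staircase with seven steps and $q_1=\ell_{3N+4}$. We claim that it has no other.

In any staircase of $Q$ we have $q_j=\ell_{b_j}+c_j$. So $Q=\sum_i\tilde p^{(i)}(u)(v+2-i)+E(u)$, where $\tilde p^{(1)}\ge\tilde p^{(2)}\ge\cdots$ lie in $\MM$ and $E=\sum_jc_j(p_j-p_{j-1})\ge0$. Hence
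\begin{equation}\label{moments}
\sum_i\tilde p^{(i)}=\sum_ip^{(i)},\qquad \sum_ii\,\tilde p^{(i)}=\sum_ii\,p^{(i)}+E .
\end{equation}
We show by descending induction on $a$ that $\tilde p^{(i)}$ and $p^{(i)}$ have the same terms of index $\ge a$, and that $\deg E<a$. Assume this for $a+1$. Let $t_i$ and $t_i^0$ be the numbers of terms of index $a$ in $\tilde p^{(i)}$ and $p^{(i)}$. The coefficients of $u^a$ in (\ref{moments}) give $\sum t_i=\sum t_i^0$ and $\sum it_i\ge\sum it_i^0$, with equality exactly when $\deg E<a$. It suffices to prove $t_i=t_i^0$, which is clear if all $t^0_i$ vanish. Otherwise let $h$ be the first position with $\deg p^{(h)}=a$. Then $t_h\ge t_{h+1}\ge\cdots$.

If $p^{(h)}=\Lambda_a$, then $\sum t_i=N$. The sum $\sum it_i$ is largest only for $t_h=\cdots=t_{h+N-1}=1$, so $t_i=t_i^0$.

If $p^{(h)}=F_a$, then $\sum t_i=G:=a+2$ and $\sum(i-h)t_i\ge0$. The positive part of this sum is at most $\binom G2$, and $\binom G2\le N$ unless $h=1$. So $t_i=0$ for $i<h-N$. No $p^{(i)}$ has a term of index $a-1$. Therefore the coefficient of $u^{a-1}$ in the first identity of (\ref{moments}) gives
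$$\sum_{i<h}\binom{t_i+1}2+\sum_{i\ge h}\binom{t_i}2\ge\binom G2 .$$
Suppose $t_{h+1}>0$, and let $T=\sum_{i<h}t_i\le G-2$. The left side is then at most $\binom{T+1}2+\binom{G-T-1}2<\binom G2$, a contradiction. Hence $t_i=0$ for $i>h$, and $\sum(i-h)t_i\ge0$ forces $t_h=G$. This completes the induction. It follows that $E=0$, so all $c_j=0$, and the claim is proved.

Thus $u_0=1$. On the other hand,
$$Q(0,v)-q_1(v)=-(v+1)+(v-N)+(v-2N-1)-(v-3N-2)=0 .$$
By $(*)$, every torsion-free $R$ with $P_R=Q$ has $H_R(0,v)=q_1(v)$ for $v\ge v_0$. So $H_R(u,v)=Q(u,v)$ for all $u\ge0$ and $v\ge v_0$.
\end{Example}

\section{Characterization of Hilbert polynomials}

We now let the type vary. Put
$$\phi_j(t,m)=\binom{t+j}{j+1}-\binom{t+j-m}{j+1}=\frac m{j!}\,t^j+\text{lower-degree terms}.$$
Every integer-valued polynomial $f(t)$ can be written uniquely as a finite sum $f=\sum_{j\ge0}\phi_j(t,m_j(f))$ with $m_j(f)\in\ZZ$. The number $m_j(f)$ is a polynomial in the coefficients of $t^j,t^{j+1},\ldots$ in $f$, and it vanishes for $j>\deg f$. In this notation Macaulay's theorem reads as follows (see [Ha]):
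$$f\in\MM\iff m_j(f)\ge m_{j+1}(f)\ \text{ for all } j\ge0 .$$

By (\ref{stair}), the Hilbert polynomial of an algebra of any type is integer-valued on $\ZZ^2$. Any non-zero integer-valued polynomial has a unique expansion
$$P(u,v)=\sum_{i=0}^{\delta}\binom{u+i}if_i(v),\qquad f_\delta\ne0,$$
with integer-valued $f_i$. Let
$$s_i=\max\{l+\deg f_l:\ l\ge i\},$$
where $\deg0=-\infty$ and $s_{\delta+1}=-\infty$. This is the largest total degree of a monomial of $P$ divisible by $u^i$.

\begin{Theorem}\label{macaulay}
For a non-zero integer-valued polynomial $P$ the following are equivalent.

{\rm(i)} $P$ is the Hilbert polynomial of an algebra of type $d$ for some $d$.

{\rm(ii)} $m_j(f_i)\ge m_{j+1}(f_i)$ for all $0\le i\le\delta$ and $j\ge0$ with $i+j>s_{i+1}$.

{\rm(iii)} $P=\sum_{i=0}^\delta\binom{u-c_iv+i}iq_i(v)$ for some $c_i\in\NN$ and $q_i\in\MM$.
\end{Theorem}

Condition (ii) is a finite list, since it is trivial for $j>\deg f_i$. For example, let $P=e(u+1)(v+1)-\alpha u-\beta v+\gamma$ with integer coefficients and $e\ge1$. Then (ii) is the single inequality $\alpha\le\binom e2$.

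In the proof we subtract one term at a time, with a large shift that takes care of the next coefficient. A similar device is used for modules in [KMU, Section 3]. For algebras we need the following lemma.

\begin{Lemma}\label{growth}
Let $f,h$ be integer-valued polynomials in $t$, where $h$ has degree $b\ge0$ and positive leading coefficient. Assume that $m_j(f)\ge m_{j+1}(f)$ for all $j>b$. Then $f+ch\in\MM$ for all large integers $c$.
\end{Lemma}

\begin{proof}
Put $\mu_j=m_j(f+ch)$. For $j>b$ we have $\mu_j=m_j(f)$. It suffices to show that for $j\le b$, $\mu_j$ is a polynomial in $c$ of degree $2^{b-j}$ with positive leading coefficient. This is clear for $j=b$. For $j<b$ we use descending induction and the formula
$$\frac{\mu_j}{j!}=[t^j](f+ch)-\sum_{i\ge1}[t^j]\,\phi_{j+i}(t,\mu_{j+i}),$$
where $[t^j]$ denotes the coefficient of $t^j$. As a polynomial in $m$, $[t^j]\phi_{j+i}(t,m)$ has degree $i+1$. For $i=1$ its leading term is $-m^2/(2\,j!)$. So the summand $i=1$ contributes a polynomial in $c$ of degree $2^{b-j}$ with positive leading coefficient. For $2\le i\le b-j$, the degree of the summand is $(i+1)2^{b-j-i}<2^{b-j}$. The remaining summands are constant, and $[t^j](f+ch)$ has degree at most one.
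\end{proof}

\begin{proof}[Proof of Theorem \ref{macaulay}]
(i)$\Rightarrow$(ii). The polynomial $Q=P(u+dv,v)$ has a staircase, and so does $\nabla^iQ$ by Lemma \ref{difference}. Thus $\nabla^iQ$ is the Hilbert polynomial of a standard bigraded algebra. Passing to the diagonal subalgebra we get
$$(\nabla^iQ)(t,t)=f_i(t)+\sum_{l>i}\binom{(d+1)t+l-i}{l-i}f_l(t)\in\MM .$$
The last sum has degree at most $s_{i+1}-i$. So this element of $\MM$ has the same $m_j$ as $f_i$ for $j>s_{i+1}-i$, and (ii) follows.

(ii)$\Rightarrow$(iii). We use induction on $\delta$. Condition (ii) for $i=\delta$ says that $f_\delta\in\MM$, which settles the case $\delta=0$. Let $\delta\ge1$ and $c\in\NN$. By Vandermonde's identity,
$$P':=P-\binom{u-cv+\delta}\delta f_\delta(v)=\sum_{i=0}^{\delta-1}\binom{u+i}if_i'(v),$$
where
$$f'_i=f_i-(-1)^{\delta-i}\binom{cv}{\delta-i}f_\delta .$$
It suffices to show that $P'$ satisfies (ii) for large $c$. Let $s_i'$ be the numbers attached to $P'$.

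We have $f'_{\delta-1}=f_{\delta-1}+c\,vf_\delta$, and $vf_\delta$ has degree $b=s_\delta-(\delta-1)$. Condition (ii) for $i=\delta-1$ is exactly the hypothesis of Lemma \ref{growth}. So for large $c$, $f'_{\delta-1}$ lies in $\MM$ and has degree $\max\{\deg f_{\delta-1},b\}$. In particular, $s'_{\delta-1}=s_{\delta-1}$.

For $i\le\delta-2$ we have
$$\deg(f_i'-f_i)\le s_\delta-i\le s_{i+1}-i .$$
By descending induction this gives $s_i'=s_i$. It also gives $m_j(f_i')=m_j(f_i)$ whenever $i+j>s_{i+1}$. Hence the remaining inequalities for $P'$ are the same as those for $P$.

(iii)$\Rightarrow$(i). Let $D$ be a standard graded algebra with Hilbert polynomial $q_i$, and give its generators the bidegree $(c_i,1)$. With variables of bidegree $(1,0)$, the algebra $D[X_0,\ldots,X_i]$ has Hilbert polynomial $\binom{u-c_iv+i}iq_i(v)$. The fibre product over $k$ of two algebras of type $d$ has type $d$, and its Hilbert polynomial is the sum of theirs. So (i) holds with $d=\max_i c_i$.
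\end{proof}

Write the part of top degree $s$ of $P_R$ as $\sum_ie_iu^iv^{s-i}/(i!\,(s-i)!)$. The $e_i$ are the mixed multiplicities of $R$. The next statement is [HT, Theorem 3.2] together with its converse.

\begin{Corollary}\label{mixed}
A non-zero sequence $e_0,\ldots,e_s$ is the sequence of mixed multiplicities of an algebra of some type if and only if its terms are integers and its last non-zero term is positive.
\end{Corollary}

\begin{proof}
Let $e_\rho$ be the last non-zero term. The $e_i$ are integers because $P_R$ is integer-valued. We have $s_{\rho+1}<s$ and $\deg f_\rho=s-\rho$, so (ii) gives $e_\rho=m_{s-\rho}(f_\rho)\ge0$.

Conversely, take $\delta=\rho$ and $f_i=e_i\binom{v+s-i}{s-i}$. Then $f_\rho\in\MM$, since $\MM$ is closed under sums. For $i<\rho$ we have $s_{i+1}=s$, so the other inequalities in (ii) are trivial.
\end{proof}

The numbers $s_i$ in Theorem \ref{macaulay} can be read off from the prime ideals of $R$. The formula below contains the formulas of [HT] for $\deg P_R=s_0$ and $\deg_uP_R=\delta$, and we deduce it from their results for domains.

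\begin{Corollary}
For $P=P_R$ and $i\ge0$, the number $s_i$ is the maximum of $\dim R/\pp-2$ over all bigraded primes $\pp\not\supseteq R_{++}$ with $\dim(R/\pp)_0>i$.
\end{Corollary}

\begin{proof}
Let $\pp\not\supseteq R_{++}$. By [HT, Theorems 2.1, 2.3 and Proposition 3.3], $P_{R/\pp}$ has total degree $s=\dim R/\pp-2$ and degree $\rho=\dim(R/\pp)_0-1$ in $u$, and the coefficient of $u^\rho v^{s-\rho}$ is positive. A prime filtration of $R$ writes $P_R$ as a sum of shifts of such polynomials. Every minimal prime not containing $R_{++}$ occurs in the sum, and the maximum in question is attained at one of them. Among the summands with $\rho\ge i$, choose one with $s$ maximal, and then with $\rho$ maximal. The coefficient of $u^\rho v^{s-\rho}$ is non-negative in every summand and positive in the chosen one. No monomial of higher degree divisible by $u^i$ occurs. Hence $s_i=s$.
\end{proof}

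\noindent{\it Remark.} The problem of finding a formula for $\deg_vP_R$ is left open in [HT, Section 2]. There is none of the above kind. Let $R$ be the fibre product of $k[X_1,X_2,Y]$ and $k[X',Y_1',Y_2']$, where $Y$ has bidegree $(c,1)$ and $Y'_1,Y'_2$ have bidegree $(0,1)$. The ring, its grading by $v$ and the ideal $R_{++}$ do not depend on $c$. But $P_R=u+(1-c)v+2$ has degree $0$ in $v$ for $c=1$, and degree $1$ otherwise.

\section{Algebras of a fixed type}

A subset of a real vector space is {\it semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. By Theorem \ref{macaulay}, the Hilbert polynomials of bounded degree and arbitrary type are the integer-valued members of a semialgebraic set. The same is true in Macaulay's theorem. It fails for every fixed type.

\begin{Theorem}\label{nonsemi}
Fix $d\ge0$. There is no semialgebraic set of real polynomials in $u,v$ of degree at most two whose integer-valued members are exactly the Hilbert polynomials of degree at most two of algebras of type $d$.
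\end{Theorem}

We consider the polynomials
$$Q_{e,\alpha,\beta,\gamma}=e(u+1)(v+1)-\alpha u-\beta v+\gamma .$$
For a partition $\lambda$, let $\lambda'$ be the conjugate partition and put $\nu(\lambda)=\sum_i\binom{\lambda_i}2$.

\begin{Lemma}\label{partition}
Let $e\ge1$ and $\alpha,\beta$ be integers. If there is a partition $\lambda$ of $e$ with $\alpha\le\nu(\lambda')$ and $\beta\le\nu(\lambda)$, then $Q_{e,\alpha,\beta,\gamma}$ is a Hilbert polynomial of type $0$ for all large integers $\gamma$. Otherwise it is not one for any $\gamma$.
\end{Lemma}

\begin{proof}
In a staircase of $Q_{e,\alpha,\beta,\gamma}$ we have $p_j=\ell_{a_j}+c_j$ and $q_j=\ell_{b_j}+c_j'$. The $a_j$ increase weakly and the $b_j$ decrease weakly. Put $a_0=b_{l+1}=0$. Let $\lambda$ have $b_j-b_{j+1}$ parts equal to $a_j$ for each $j$, with zero parts discarded. Then $\lambda'$ has $a_j-a_{j-1}$ parts equal to $b_j$ for each $j$. The coefficients of $v$ and of $u$ in (\ref{stair}) give
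$$e(u+1)-\beta=\sum_j(b_j-b_{j+1})p_j(u),\qquad e(v+1)-\alpha=\sum_j(a_j-a_{j-1})q_j(v).$$
Hence $\lambda$ is a partition of $e$ with $\beta\le\nu(\lambda)$ and $\alpha\le\nu(\lambda')$.

Conversely, given $\lambda$, let $a_1<\cdots<a_l$ be its distinct parts, and let $b_j$ be the number of parts $\ge a_j$. The staircase $(\ell_{a_j},\ell_{b_j})_j$ realizes $\alpha=\nu(\lambda')$ and $\beta=\nu(\lambda)$ for some $\gamma$. By taking fibre products we can add any non-negative integer multiples of $u+1$, $v+1$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsemi}]
By Lemma \ref{reduction} we may assume $d=0$. For $\alpha\in\NN$, let $j(\alpha)$ be the least $j\ge0$ with $\binom{j+1}2\ge\alpha$. Fix $\alpha\in\NN$ and $t\in\QQ$. Let $e$ be a large integer with $te\in\ZZ$, and put $\beta=\binom e2-te$. We claim that a partition as in Lemma \ref{partition} exists if and only if $t\ge j:=j(\alpha)$.

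If $t\ge j$, take $\lambda=(e-j,1,\ldots,1)$. Then $\nu(\lambda')=\binom{j+1}2\ge\alpha$ and
$$\nu(\lambda)=\binom e2-je+\binom{j+1}2\ge\beta .$$
Let $t<j$, and suppose $\nu(\lambda')\ge\alpha$. We have $\nu(\lambda')=\sum_i(i-1)\lambda_i\le\binom{e-\lambda_1+1}2$, so $\lambda_1\le e-j$. For large $e$, convexity then gives
$$\nu(\lambda)\le\binom{e-j}2+\binom j2=\binom e2-je+j^2<\beta .$$
This proves the claim.

Suppose that a semialgebraic set $V$ as in the theorem exists. Let $W$ be the set of real pairs $(\alpha,t)$ satisfying
$$\exists e_0\ \forall e\ge e_0\ \exists\gamma_0\ \forall\gamma\ge\gamma_0:\quad Q_{e,\,\alpha,\,e(e-1)/2-te,\,\gamma}\in V,$$
with all quantifiers over the real numbers. By the Tarski--Seidenberg theorem, $W$ is semialgebraic [BCR, Chapter 2]. A semialgebraic subset of the line contains either all large numbers or none. So the conditions on $\gamma$ and $e$ can be tested along any unbounded sequences of positive integers. By Lemma \ref{partition} and the claim, for $\alpha\in\NN$ and $t\in\QQ$ we have $(\alpha,t)\in W$ if and only if $t\ge j(\alpha)$.

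Let $\varphi(\alpha)$ be the infimum of the interior of $\{t:\ (\alpha,t)\in W\}$. Then $\varphi$ is a semialgebraic function where it is finite, and $\varphi(\alpha)=j(\alpha)$ for all $\alpha\in\NN$. Such a function is defined for all large $\alpha$, and it is eventually constant or strictly monotone. But $j(\alpha)$ is unbounded, and $j(\alpha)=j(\alpha+1)$ for infinitely many $\alpha$. This is a contradiction.
\end{proof}

\section*{References}

\noindent [Ab] P. Ablett, Gotzmann's persistence theorem for smooth projective toric varieties, arXiv:2405.02275.\par
\noindent [ACD] A. Aramova, K. Crona and E. De Negri, Bigeneric initial ideals, diagonal subalgebras and bigraded Hilbert functions, J. Pure Appl. Algebra 150 (2000), 215--235.\par
\noindent [BL] A. Bagheri and K. Lamei, Graded Betti numbers of powers of ideals, arXiv:1308.0943.\par
\noindent [BCR] J. Bochnak, M. Coste and M.-F. Roy, Real algebraic geometry, Springer, 1998.\par
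\noindent [BH] W. Bruns and J. Herzog, Cohen--Macaulay rings, revised edition, Cambridge University Press, 1998.\par
\noindent [Cr] K. Crona, Standard bigraded Hilbert functions, Comm. Algebra 34 (2006), 425--462.\par
\noindent [DRT] S. Das, S. Roy and V. Trivedi, Density functions for epsilon multiplicity and families of ideals, arXiv:2311.17679.\par
\noindent [E] D. Eisenbud, Commutative algebra with a view toward algebraic geometry, Springer, 1995.\par
\noindent [Fa] G. Favacchio, A numerical property of Hilbert functions and lex segment ideals, J. Korean Math. Soc. 57 (2020), 777--792.\par
\noindent [Go] G. Gotzmann, Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes, Math. Z. 158 (1978), 61--70.\par
\noindent [Ha] R. Hartshorne, Connectedness of the Hilbert scheme, Publ. Math. IH\'ES 29 (1966), 5--48.\par
\noindent [HT] N. D. Hoang and N. V. Trung, Hilbert polynomials of non-standard bigraded algebras, Math. Z. 245 (2003), 309--334; arXiv:math/0211181.\par
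\noindent [KMU] L. Katth\"an, J. J. Moyano-Fern\'andez and J. Uliczka, Which series are Hilbert series of graded modules over polynomial rings?, arXiv:1603.06215.\par
\noindent [MS] D. Maclagan and G. G. Smith, Uniform bounds on multigraded regularity, J. Algebraic Geom. 14 (2005), 137--164.\par
\noindent [RS] A. Reeves and M. Stillman, Smoothness of the lexicographic point, J. Algebraic Geom. 6 (1997), 235--246.\par
\noindent [Ro] P. Roberts, Multiplicities and Chern classes in local algebra, Cambridge Tracts in Math. 133, Cambridge University Press, 1998.\par
\noindent [Sb] E. Sbarra, Upper bounds for local cohomology for rings with given Hilbert function, Comm. Algebra 29 (2001), 5383--5409.\par
\noindent [Tr] T. N. Trung, Regularity index of Hilbert functions of powers of ideals, Proc. Amer. Math. Soc. 137 (2009), 2169--2174.

\end{document}
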